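# Throughput-Optimal Multi-hop Broadcast without Tree Packing

Claude

*Autonomous unpublished manuscript*

## Abstract

In this paper we give a short proof of the theorem of Sinha, Paschos and Modiano that their virtual-queue broadcast policy is throughput-optimal on every directed network. The original proof combines Edmonds' tree-packing theorem, an auxiliary randomized policy and the Foster–Lyapunov criterion. Ours needs none of the three. An elementary induction shows that the total edge-weight seen by the policy is at least the minimum cut times the longest queue. A summation by parts then gives the throughput on each sample path. The only outside result used is the strong law of large numbers. The argument also covers dependent arrivals and an arrival rate equal to the capacity.

## 1. Introduction

In the broadcast problem, a stream of packets enters a network at one node, and every other node must obtain a copy of each packet. The largest sustainable rate is the *broadcast-capacity*. Since packets are duplicated on their way, the flow-conservation arguments behind the unicast back-pressure policy [2] do not apply directly.

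Sinha, Paschos and Modiano [1] overcome this by keeping one virtual queue for each set of nodes at which a packet may be replicated. Their main theorem states that the resulting Max-Weight policy $\pi^*$ is throughput-optimal for any topology. Their proof, the only one known to us, starts from Edmonds' tree-packing theorem [3]. It enumerates all the orders in which a packet can spread, assigns a perturbed rate to each step of each order, and checks that these rates define a feasible randomized policy. It then compares the drifts of the two policies and deduces positive recurrence. Later results on broadcast and multicast [4, 5] concern other policies, and likewise rest on a flow decomposition or a stationary randomized policy. Massoulié et al. [6] reach the min-cut rate without assuming Edmonds' theorem, but for a different forwarding rule.

Our proof keeps the virtual queues and the quadratic Lyapunov function of [1], and draws on two older ideas. The first is to lower the cost of all edges entering a minimal set that no zero-cost edge enters. It comes from the theory of minimum-cost arborescences [7, 8], in the form developed by Fulkerson [9] and Frank [10]. The second is that Max-Weight policies can be analyzed one sample path at a time, as in Armony and Bambos [11], Dai and Lin [12] and Neely [13]. No theorem of these papers is invoked.

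This paper contributes the following. (1) We apply the cost-lowering step directly to the queue-lengths, viewed as a set function. This gives one inequality that replaces both the tree packing and the randomized policy. (2) We deduce throughput-optimality from it by summation by parts, with no Markov chain, fluid limit or slack parameter. (3) As a by-product, we recover positive recurrence and obtain a bound on the longest queue that has no exponential factor.

Section 2 fixes the model. Section 3 describes $\pi^*$ and states the theorem, whose complete proof is in Appendix 6.1. Section 4 treats positive recurrence, and Section 5 concludes.

## 2. System Model

### 2.1 Network Model

We use the mini-slot model of [1]. The network is a directed graph $\mathcal G(V,E)$ with $n\ge2$ nodes, $m\ge1$ edges and a source $r$. It is initially empty. One slot consists of $m$ mini-slots.

In mini-slot $t=0,1,2,\dots$, a single edge $S(t)$ is active and may carry a copy of one packet from its tail to its head. After that, $A(t)$ new packets arrive at $r$. The edges $S(t)$ are i.i.d. and uniform on $E$. The arrivals are i.i.d. with mean $\lambda/m$, and independent of the activations. By the strong law of large numbers, with probability one,

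$$
\sum_{t<T}A(t)=\frac{\lambda T}{m}+o(T),\qquad
\sum_{t<T}\mathbf 1\{S(t)=e\}=\frac Tm+o(T)\quad\forall e\in E. \tag{1}
$$

The main proof uses nothing about $A$ and $S$ beyond (1).

### 2.2 Broadcast-Capacity of a Network

Let $R_i(t)$ be the number of distinct packets held by node $i$ at the start of mini-slot $t$.

**Definition 1 (Broadcast Policy).** A policy has *broadcast rate* $\lambda$ if, under arrivals of rate $\lambda$, we have $\min_{i}\liminf_{T\to\infty}R_i(mT)/T=\lambda$ with probability one.

**Definition 2 (Capacity).** The *broadcast-capacity* $\lambda^*$ is the supremum of the broadcast rates of all policies. A policy is *throughput-optimal* if it has broadcast rate $\lambda$ for every $\lambda<\lambda^*$.

An edge *enters* a set $X$ if its head is in $X$ and its tail is not. The minimum cut is

$$
\kappa=\min_{\emptyset\ne X\subseteq V\setminus\{r\}}\big|\{e\in E: e\text{ enters }X\}\big|. \tag{2}
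$$

> **Lemma 1 (Cut Bound).** $\lambda^*\le\kappa$.

*Proof.* Let $X$ attain the minimum in (2), and let $i\in X$. Under any policy, each packet held by $i$ has crossed an edge entering $X$. By (1), these edges are active $\kappa T+o(T)$ times in the first $mT$ mini-slots. ∎

The reverse inequality is not assumed. It will follow from Theorem 1.

## 3. Throughput-Optimality of the Policy $\pi^*$

### 3.1 Definitions and Notations

Let $\mathcal F$ be the family of all subsets of $V$ that contain $r$. For $F\in\mathcal F$, let $\partial^+F$ be the set of edges entering $V\setminus F$. For $e=(u,v)\in\partial^+F$, write $F+e=F\cup\{v\}$.

A packet is of *class* $F$ if it is held by exactly the nodes of $F$. For $F\ne V$, let $Q_F(t)$ be the number of class-$F$ packets at the start of mini-slot $t$. Packets held by all nodes are no longer counted, so $Q_V(t)=0$. We abbreviate $Q_{\{r\}}$ to $Q_r$. The *weight* of an edge is the non-negative integer

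$$
w_e(t)=\max\Big(\{0\}\cup\{Q_F(t)-Q_{F+e}(t): F\in\mathcal F,\ e\in\partial^+F\}\Big). \tag{3}
$$

### 3.2 System Dynamics

> **Algorithm 1 (The Policy $\pi^*$ of [1]).** In mini-slot $t$, let $e=S(t)$.
>
> 1. If $w_e(t)>0$, choose any $F$ attaining the maximum in (3) and send a class-$F$ packet over $e$.
> 2. Otherwise, send nothing.

In step 1 we have $Q_F(t)>0$, so the packet exists. Its class changes from $F$ to $F+e$. New packets join the class $\{r\}$.

In [1], the maximum runs only over *reachable* sets, which are those that can occur as the class of a packet. Every other set has $Q_F=0$ and never gives a positive difference in (3). Hence Algorithm 1 is the same policy.

### 3.3 Relationship between Weights and Cuts

Arrivals push the Lyapunov function $\sum_F Q_F^2$ upwards at a rate proportional to $\lambda Q_r$. Transmissions push it downwards at a rate proportional to $\sum_e w_e$. The two are compared by the inequality

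$$
\kappa\,\max_{F\in\mathcal F}Q_F(t)\ \le\ \sum_{e\in E}w_e(t), \tag{4}
$$

which holds in every state. One could obtain (4) from Edmonds' theorem by telescoping along $\kappa$ edge-disjoint spanning trees. Lemma 2 in the Appendix proves it directly from (2).

> **Theorem 1 (Throughput-Optimality of $\pi^*$).** Let $\mathcal G$ be any directed network and let $\lambda\le\kappa$. On every sample path satisfying (1), and however ties are broken, the policy $\pi^*$ gives
> $$\lim_{T\to\infty}\frac{R_i(mT)}{T}=\lambda\qquad\forall i\in V.$$
> Consequently $\lambda^*=\kappa$, and $\pi^*$ is throughput-optimal.

*Proof.* See Appendix 6.1. ∎

This contains Theorem 1 of [1]. It also covers the endpoint $\lambda=\lambda^*$, and it needs neither independence nor a second moment.

## 4. Positive Recurrence

The proof in [1] passes through positive recurrence of the queue process. Theorem 1 does not need this property, but it too follows from (4).

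> **Proposition 1 (Stochastic Stability).** In the i.i.d. model of Section 2.1, let $\lambda<\kappa$. Suppose that ties are broken by a fixed, possibly randomized, rule depending only on $\boldsymbol Q(t)$ and $S(t)$. Then the Markov chain $\boldsymbol Q(t)$ is irreducible on the states accessible from the empty state, and is positive recurrent. If also $\mathbb E A(0)^2<\infty$, then for every $T\ge1$,
> $$\frac1T\sum_{t<T}\mathbb E\max_F Q_F(t)\le\frac{m\,\big(\mathbb E A(0)^2+2\big)}{2(\kappa-\lambda)}.$$

*Proof.* See Appendix 6.2. ∎

## 5. Conclusion and Future Work

We derived the throughput-optimality of $\pi^*$ from one inequality between cuts and weights, followed by a summation by parts. The inequality holds for arbitrary queue-lengths, so it may also be useful for policies that restrict the choice of packets. A natural test is the multi-class heuristic of [1], whose conjectured optimality we have not addressed.

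## 6. Appendix

### 6.1 Proof of Throughput Optimality of $\pi^*$

#### 6.1.1 Part I: The Cut Inequality

Inequality (4) is the case $q(F)=Q_F(t)$, $w_e=w_e(t)$ of the following lemma.

> **Lemma 2 (Weights Dominate Queues).** Let $q:\mathcal F\to\mathbb R$ satisfy $q(V)=0$. Let $w_e$, $e\in E$, be non-negative integers such that
> $$q(F)-q(F+e)\le w_e\qquad\forall F\in\mathcal F,\ e\in\partial^+F. \tag{5}$$
> Then $\kappa\,q(F)\le\sum_e w_e$ for every $F\in\mathcal F$.

*Proof.* We may assume $\kappa\ge1$, and we use induction on $\sum_e w_e$. Call an edge *free* if $w_e=0$. By (5), enlarging a set along a free out-edge does not decrease $q$. Call a non-empty set $X\subseteq V\setminus\{r\}$ *blocked* if no free edge enters it.

If no set is blocked, then every $F$ can be enlarged to $V$ along free edges, so $q(F)\le q(V)=0$. This includes the base case $\sum_e w_e=0$.

Otherwise, let $X$ be a blocked set that is minimal under inclusion. Then

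$$
q(F)\le q(F\cup X)\qquad\text{whenever }F\cap X\ne\emptyset. \tag{6}
$$

Indeed, $X\setminus F$ is a proper subset of $X$, so if it is non-empty, some free edge enters it. That edge does not enter $X$, so its tail lies in $X\cap F$. Add its head to $F$ and repeat.

Now define

$$
w'_e=\begin{cases}w_e-1,& e\text{ enters }X,\\ w_e,&\text{otherwise,}\end{cases}
\qquad
q'(F)=\begin{cases}q(F)-1,&F\cap X=\emptyset,\\ q(F\cup X),&\text{otherwise.}\end{cases}
$$

The $w'_e$ are non-negative integers because $X$ is blocked, and $q'(V)=0$. The pair $(q',w')$ again satisfies (5). To see this, let $e=(u,v)\in\partial^+F$.

- **$F$ misses $X$ and $v\notin X$.** Neither side of (5) changes.
- **$F$ misses $X$ and $v\in X$.** The right side drops by one. The left side drops by at least one, since $q'(F)=q(F)-1$ and, by (6), $q'(F+e)\ge q(F+e)$.
- **$F$ meets $X$ and $v\in X$.** The new left side is zero.
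- **$F$ meets $X$ and $v\notin X$.** The new inequality is (5) for the set $F\cup X$.

By (2), $\sum_e w'_e\le\sum_e w_e-\kappa$, so the induction hypothesis applies. By (6), $q'\ge q-1$. Therefore

$$
\kappa\,\big(q(F)-1\big)\le\kappa\,q'(F)\le\sum_e w'_e\le\sum_e w_e-\kappa .\qquad∎
$$

#### 6.1.2 Part II: The One-Step Drift

Let $L(t)=\sum_F Q_F(t)^2$. A transmission from class $F$ over $e=S(t)$ lowers $Q_F$ by one and raises $Q_{F+e}$ by one, unless $F+e=V$. It therefore changes $L$ by at most

$$2-2\big(Q_F(t)-Q_{F+e}(t)\big)=2-2w_{S(t)}(t).$$

The same bound holds when nothing is sent, since then $w_{S(t)}(t)=0$. A transmission never increases $Q_r$, so the arrivals that follow add at most $2A(t)Q_r(t)+A(t)^2$. Hence

$$
L(t+1)-L(t)\le 2A(t)Q_r(t)-2w_{S(t)}(t)+A(t)^2+2. \tag{7}
$$

#### 6.1.3 Part III: Summation along a Sample Path

> **Lemma 3 (Averaging).** Let $x$ and $y$ be real sequences with $\sum_{t<T}x(t)=\bar xT+o(T)$ and $\sum_{t<T}|y(t+1)-y(t)|=O(T)$. Then
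> $$\sum_{t<T}x(t)y(t)=\bar x\sum_{t<T}y(t)+o(T^2).$$

*Proof.* Put $D(t)=\sum_{s<t}(x(s)-\bar x)$. Then $\max_{t\le T}|D(t)|=o(T)$ and $y(T)=O(T)$. Summation by parts gives

$$
\sum_{t<T}(x(t)-\bar x)\,y(t)=D(T)y(T)-\sum_{t<T}D(t+1)\big(y(t+1)-y(t)\big)=o(T^2).\qquad∎
$$

Fix a sample path satisfying (1). In mini-slot $t$, each $Q_F$ changes by at most $A(t)+1$, so each $w_e$ changes by at most $2A(t)+2$. By (1), these bounds sum to $O(T)$ over $t<T$. Thus Lemma 3 applies to $x=A$, $y=Q_r$, and also, for each edge $e$, to $x=\mathbf 1\{S=e\}$, $y=w_e$.

Moreover, (1) gives $A(t)=o(t)$, so

$$\sum_{t<T}A(t)^2\le\max_{t<T}A(t)\cdot\sum_{t<T}A(t)=o(T^2).$$

Summing (7) over $t<T$ now yields

$$
L(T)\le\frac2m\sum_{t<T}\Big(\lambda\,Q_r(t)-\sum_{e\in E}w_e(t)\Big)+o(T^2).
$$

Since $\lambda\le\kappa$, every summand is non-positive by (4). So $L(T)=o(T^2)$, and $Q_F(T)=o(T)$ for every $F$.

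Every packet that has arrived and is missing at node $i$ is counted in some $Q_F$. Hence

$$
0\le\sum_{t<T}A(t)-R_i(T)\le\sum_F Q_F(T)=o(T),
$$

and (1) gives $R_i(mT)/T\to\lambda$. Thus $\pi^*$ has broadcast rate $\lambda$ for every $\lambda\le\kappa$. With Lemma 1, this proves Theorem 1. ∎

### 6.2 Proof of Proposition 1

Put $M(t)=\max_FQ_F(t)$ and $\delta=(\kappa-\lambda)/m>0$. By (4),

$$
\mathbb E\big[A(t)Q_r(t)-w_{S(t)}(t)\,\big|\,\boldsymbol Q(t)\big]
=\frac1m\Big(\lambda Q_r(t)-\sum_ew_e(t)\Big)\le-\delta M(t). \tag{8}
$$

If $\mathbb EA(0)^2<\infty$, take expectations in (7) and sum over $t<T$. Since $L(0)=0\le L(T)$, this gives the stated bound.

For irreducibility, note that $\mathbb P(A(0)=0)>0$, because $\lambda/m<\kappa/m\le1$. In any non-empty state, (4) provides an edge of positive weight. Activating it with no arrivals lowers $\sum_F(n-|F|)Q_F$ by one. So the empty state is accessible from every state.

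For recurrence we use Foster's criterion [14]. It states that an irreducible countable chain is positive recurrent if some function $U\ge0$ has an expected one-step change that is finite everywhere and at most $-\varepsilon<0$ outside a finite set. We take $U=\sqrt L$, a standard choice that also appears in [15]. Its expected change is finite, since $|U(t+1)-U(t)|\le A(t)+2$.

Fix $K>0$. Let $\tilde U$ be the value that $U(t+1)$ would take if $A(t)$ were replaced by $A(t)\mathbf 1\{A(t)\le K\}$. For $U(t)>0$, the triangle inequality and the concavity of the square root give

$$
U(t+1)\le\tilde U+A(t)\mathbf 1\{A(t)>K\},\qquad
\tilde U-U(t)\le\frac{\tilde U^2-U(t)^2}{2U(t)}.
$$

Apply (7) to the truncated arrivals. Then (8) and the bound $M\ge2^{-n/2}U$ give

$$
\mathbb E\big[U(t+1)-U(t)\,\big|\,\boldsymbol Q(t)\big]
\le-\delta\,2^{-n/2}+\frac{K^2+2}{2U(t)}+\mathbb E\big[A(0)\mathbf 1\{A(0)>K\}\big].
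$$

Choose $K$ so that the last term is at most $\delta2^{-n/2}/4$. The right side is then at most $-\delta2^{-n/2}/2$ outside a finite set of states, and Foster's criterion applies. ∎
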